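\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{The sharp lifespan bound at the Strauss exponent\\
from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takamura and Wakasa proved that solutions of $u_{tt}-\Delta u=|u|^p$ in dimension
$n\ge4$, with the critical Strauss exponent $p$ and nonnegative data of size $\e$,
have lifespan at most $\exp(C\e^{-p(p-1)})$. We prove this, for all $n\ge2$, by
inserting one explicit test function into the equation and applying Young's
inequality once. The proof needs no preliminary lower bound for the solution, no
differential or integral inequality, no iteration and no facts about special
functions.
\end{abstract}

\section{Introduction}

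Let $n\ge2$, and let $p=p_0(n)>1$ be the positive root of
\begin{equation}\label{strauss}
(n-1)p^2-(n+1)p-2=0 .
\end{equation}
We consider real-valued solutions of
\begin{equation}\label{ivp}
\Box u:=u_{tt}-\Delta u=|u|^p\quad\text{in }(0,T_*)\times\R^n,
\qquad u(0)=\e f,\quad u_t(0)=\e g ,
\end{equation}
where $0<T_*\le\infty$. As usual, $u\in L^p_{\rm loc}([0,T_*)\times\R^n)$ is a
\emph{weak solution} if
\begin{equation}\label{weak}
\e\int_{\R^n}\bigl(g\,\psi(0,x)-f\,\psi_t(0,x)\bigr)\,dx
=\int_0^{T_*}\!\!\int_{\R^n}\bigl(u\,\Box\psi-|u|^p\psi\bigr)\,dx\,dt
\end{equation}
for every $\psi\in C^2_c([0,T_*)\times\R^n)$.

\begin{theorem}
Let $n\ge2$, $p=p_0(n)$ and $R>0$. Let $f,g\in L^1(\R^n)$ be nonnegative, not both
zero, and supported in $\{|x|\le R\}$. There is a constant $C=C(n,R,f,g)$ with the
following property. If $0<\e\le1$ and \eqref{ivp} has a weak solution on $[0,T_*)$
that vanishes for $|x|>t+R$, then
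\[
T_*\le\exp\bigl(C\e^{-p(p-1)}\bigr).
\]
\end{theorem}

This contains the main theorem of Takamura and Wakasa \cite[Theorem 1.1]{TW}. There
$n\ge4$, both data are nonzero, the same support condition is assumed, and
$(u,u_t)\in C([0,T_*);H^1\times L^2)$. Such a solution is a weak
solution.\footnote{Since $p\le2$ for $n\ge4$, we have $u\in L^p_{\rm loc}$. The
equation says that $\iint(-u_t\phi_t-u\Delta\phi)=\iint|u|^p\phi$ for
$\phi\in C_c^\infty((0,T_*)\times\R^n)$, and hence, by mollification, for
$\phi\in C^2_c((0,T_*)\times\R^n)$. Take $\phi=\kappa(t/\delta)\psi$, where $\kappa$
is smooth, $\kappa=0$ near $0$ and $\kappa=1$ on $[1,\infty)$. Letting $\delta\to0$
and integrating by parts once more in $t$ gives \eqref{weak}.}

\subsection*{Previous results and proofs}

For $n=2,3$ the lifespan bound is due to Zhou \cite{Z92,Z93}. For $n\ge4$, blow-up
was proved by Yordanov and Zhang \cite{YZ} and by Zhou \cite{Z07}, and the lifespan
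bound by Takamura and Wakasa \cite{TW}. Matching lower bounds are in \cite{Z92,Z93}
for $n=2,3$, in \cite{LZ} for $n=4$, and in \cite{LS} for $n\le8$ or radial data.

The proofs for $n\ge4$ that we know all have three stages. The first is the lower
bound $\int|u|^p\,dx\ge c\e^p(1+t)^{(n-1)(1-p/2)}$, or a time average of it. The
second is a nonlinear inequality for some functional of $u$. The third is a blow-up
argument for that inequality, started from the lower bound.
\begin{itemize}
\item Takamura and Wakasa \cite{TW} use the Radon transform and maximal function
estimates of \cite{YZ}, an iteration, and a lemma on second order differential
inequalities.
\item Zhou and Han \cite{ZH} use hypergeometric solutions of the wave equation and a
comparison theorem for a second order differential inequality.
\item Wakasa and Yordanov \cite{WY} use superpositions of exponential solutions, an
integral inequality, and an iteration with slicing.
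\item Ikeda, Sobajima and Wakasa \cite{ISW} give the simplest proof known to us.
They obtain the lower bound by testing with one special solution. They then test
with a hypergeometric solution times a family of cutoffs, and conclude with a
differential inequality in the cutoff scale, following \cite{IS}.
\end{itemize}
More recently, Takamura \cite{T} gave a short proof by pointwise iteration for
$n=2,3$, and Ikeda, Tu and Wang \cite{ITW} extended the bound to equations with
short-range damping and potential.

\subsection*{What is new}

The contribution of this note is the proof, which dispenses with all three stages.
We never estimate a norm or a functional of $u$. Young's inequality removes $u$ from
\eqref{weak} at the outset, and what remains is to bound one explicit integral. This
gives the sharp exponent because the test function combines two features.
\begin{enumerate}
\item Its time cutoff is a function of $\log t/\log T$, instead of $t/T$.
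\item It is built from the sum of \emph{two} homogeneous free waves. The one that
decays faster has the large weight $(\log T)^{1-1/p}$.
\end{enumerate}
To our knowledge this combination has not been used before.

The ingredients have the following sources. Eliminating $u$ by Young's inequality is
the method of Baras and Pierre \cite{BP} and of Mitidieri and Pokhozhaev \cite{MP}.
Logarithmic cutoffs are classical in capacity estimates. Spherical averages of plane
waves were used as test functions in \cite{YZ}. Our two free waves are the
self-similar solutions of \cite{Z07,ZH,ISW}, written as such averages. The exponent
$q$ and the estimate \eqref{sphere} below appear in those papers in hypergeometric
form. No result from any of these works is assumed.

\section{Proof of the theorem}

Put
\[
p'=\frac p{p-1},\qquad m=\frac{n-1}2,\qquad q=m-\frac1p .
\]
Dividing \eqref{strauss} by $2p$ gives $mp=m+1+1/p$. Hence $q=(mp-1)/p>0$, and
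\begin{equation}\label{crit}
q=n-mp .
\end{equation}
We may assume $T_*>2$. Fix $T\in[2,T_*)$ and put $L=\log(1+T)\ge1$. It suffices to
prove $L\lesssim\e^{-p(p-1)}$. Here and below, the constants implied by $\lesssim$
depend only on $n,R,f,g$.

Write
\[
\tau=t+R+1,\qquad \rho=\tau-|x|,\qquad K=\{(t,x):0\le t<T,\ |x|\le t+R\}.
\]
On $K$ we have $1\le\rho\le\tau$ and $1+t\le\tau\lesssim1+t$. Let $d\omega$ be the
uniform probability measure on the sphere $S^{n-1}$. The test function is
$\psi=\eta(t)W(t,x)$, where
\[
\eta(t)=\Bigl(1-\frac{\log(1+t)}{L}\Bigr)_+^{2p'},\qquad
W(t,x)=\int_{S^{n-1}}h(\tau-x\cdot\omega)\,d\omega,\qquad
h(s)=\frac1{s^{q}}+\frac A{s^{q+1}},
\]
and $A=L^{1/p'}$.

In the region $\rho>0$, the function $W$ is an average of smooth plane waves. So it
is smooth there, with $\Box W=0$, $W>0$ and $W_t<0$. The function $\eta$ is
nonincreasing and vanishes for $t\ge T$, and it is $C^2$ because $2p'>2$. Since
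$u,f,g$ vanish where $\rho<1$, we may use $\psi$ in \eqref{weak}: multiplying it by
a smooth function of $\rho$ that is $0$ for $\rho\le1/3$ and $1$ for $\rho\ge2/3$
makes it admissible and changes none of the integrals.

\paragraph{Step 1: eliminating $u$.}
For $|x|\le R$ we have
\[
\psi(0,x)\ge A(2R+1)^{-q-1},\qquad
-\psi_t(0,x)\ge-W_t(0,x)\ge A(2R+1)^{-q-2}.
\]
So the left side of \eqref{weak} is $\gtrsim A\e$. On the right side use Young's
inequality $ab-a^p\le b^{p'}$, with $a=|u|\psi^{1/p}$ and
$b=\psi^{-1/p}|\Box\psi|$. This gives
\begin{equation}\label{young}
A\e\lesssim\iint_K\bigl(\psi^{-1/p}|\Box\psi|\bigr)^{p'}\,dx\,dt .
\end{equation}

\paragraph{Step 2: bounding the integrand.}
Fix $(t,x)\in K$ and put $s=\tau-x\cdot\omega$, so that $\rho\le s\le2\tau$. Let
$\theta\in[0,\pi]$ be the angle between $\omega$ and $x$ (or any fixed axis if
$x=0$). Then
\[
s=(\tau-|x|)\cos^2\frac\theta2+(\tau+|x|)\sin^2\frac\theta2
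\ge\frac{\tau\theta^2}{\pi^2}.
\]
Thus $s\gtrsim\rho+\tau\theta^2$. The angle $\theta$ has density
$c_n\sin^{n-2}\theta\le c_n\theta^{n-2}$, so the substitution
$\theta=y\sqrt{\rho/\tau}$ gives
\begin{equation}\label{sphere}
\int_{S^{n-1}}\frac{d\omega}{s^{q+1}}
\lesssim\int_0^\infty\frac{\theta^{n-2}\,d\theta}{(\rho+\tau\theta^2)^{q+1}}
=\tau^{-m}\rho^{m-q-1}\int_0^\infty\frac{y^{2m-1}\,dy}{(1+y^2)^{q+1}}
\lesssim\tau^{-m}\rho^{-1/p'},
\end{equation}
because $q+1-m=1/p'>0$. From $\rho\le s\le2\tau$ we also get
\[
h(s)\ge(2\tau)^{-q},\qquad
|h'(s)|+\frac{h(s)}\tau\lesssim\frac{h(s)}s\le\Bigl(1+\frac A\rho\Bigr)\frac1{s^{q+1}} .
\]
Averaging over $\omega$ and using \eqref{sphere}, we obtain
\begin{equation}\label{W}
W\gtrsim\tau^{-q},\qquad
|W_t|+\frac W\tau\lesssim\Bigl(1+\frac A\rho\Bigr)\tau^{-m}\rho^{-1/p'} .
\end{equation}

Next write $\eta=\zeta^{2p'}$, with $\zeta=1-L^{-1}\log(1+t)\in(0,1]$. Then
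\[
\eta'=-\frac{2p'\zeta^{2p'-1}}{L(1+t)},\qquad
\eta''=\frac{2p'\zeta^{2p'-2}}{L(1+t)^2}\Bigl(\zeta+\frac{2p'-1}{L}\Bigr).
\]
Since $\zeta^{2p'-2}=\eta^{1/p}$ and $L\ge1$, it follows that
\begin{equation}\label{eta}
|\eta'|+\tau|\eta''|\lesssim\frac{\eta^{1/p}}{L\tau}.
\end{equation}
As $\Box W=0$, we have $\Box\psi=2\eta'W_t+\eta''W$. By \eqref{W} and \eqref{eta},
\begin{equation}\label{point}
\psi^{-1/p}|\Box\psi|
\lesssim\frac1L\Bigl(1+\frac A\rho\Bigr)\tau^{q/p-1-m}\rho^{-1/p'}
=\frac1L\Bigl(1+\frac A\rho\Bigr)\bigl(\tau^n\rho\bigr)^{-1/p'} .
\end{equation}
The equality is where criticality enters: by \eqref{crit},
$q/p-1-m=n/p-1-2m=-n/p'$.

\paragraph{Step 3: integrating.}
Insert \eqref{point} into \eqref{young} and use polar coordinates, with
$|x|^{n-1}\le\tau^{n-1}$. Since $\int_0^Tdt/\tau\le L$ and $\log\tau\lesssim L$ on
$K$, we get
\begin{equation}\label{final}
A\e\lesssim L^{-p'}\int_0^T\frac{1}{\tau}\int_1^\tau
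\Bigl(1+\frac{A^{p'}}{\rho^{p'}}\Bigr)\frac{d\rho}\rho\,dt
\lesssim L^{1-p'}\bigl(L+A^{p'}\bigr).
\end{equation}
With $A=L^{1/p'}$ this reads
\[
\e\lesssim L^{(1-p')+(1-1/p')}=L^{-\frac1{p-1}+\frac1p}=L^{-\frac1{p(p-1)}} .
\]
Hence $\log(1+T)\lesssim\e^{-p(p-1)}$ for every $T\in[2,T_*)$, which proves the
theorem.\qed

\section{Remarks}

Nothing in this section is needed for the theorem.

\paragraph{The role of the two features.}
The estimate \eqref{final} holds for every $A>0$. Its small factor $L^{1-p'}$ comes
from the logarithmic cutoff. The wave with profile $s^{-q}$ keeps $\psi$ large
inside the cone, and it costs $\int_1^\tau d\rho/\rho\lesssim L$. The wave with
profile $As^{-q-1}$ multiplies the contribution of the data by $A$. It costs only
$A^{p'}$, because its $\rho$-integral converges. Our choice of $A$ balances the two
costs. The choice $A=1$ would give only $\e\lesssim L^{2-p'}$, which is not sharp
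for $n\ge5$ and says nothing for $n\le4$.

\paragraph{Four dimensions.}
For $\Box u=u^2$ in $\R^4$ we have $p=p'=2$ and $q=1$. The test function is
\[
\psi=\Bigl(1-\frac{\log(1+t)}L\Bigr)_+^4
\int_{S^3}\Bigl(\frac1{\tau-x\cdot\omega}
+\frac{\sqrt L}{(\tau-x\cdot\omega)^2}\Bigr)d\omega ,
\]
and the proof reads $\e\sqrt L\lesssim\iint_K|\Box\psi|^2/\psi\lesssim1$.

\paragraph{Supersolutions.}
We used only the inequality ``$\le$'' in \eqref{weak}, for one nonnegative $\psi$.
So the theorem also holds for weak solutions of $\Box u\ge|u|^p$.

\paragraph{Data that change sign.}
In \cite{ISW} the condition $f,g\ge0$ is replaced by $\int g\,dx>0$. Our proof
covers this case too. Take $\tau=t+\lambda$ with $\lambda\ge R+1$. The left side of
\eqref{weak} is then $\e(D_q+AD_{q+1})$, where
\[
D_a=\int_{|x|\le R}\int_{S^{n-1}}s^{-a}
\Bigl[g+\Bigl(\frac as+\frac{2p'}L\Bigr)f\Bigr]d\omega\,dx,
\qquad s=\lambda-x\cdot\omega .
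\]
By dominated convergence, $\lambda^aD_a\to\int g\,dx>0$ as
$\min(\lambda,L)\to\infty$. So we can fix $\lambda$, depending only on $n,R,f,g$,
such that $D_q\ge0$ and $D_{q+1}\gtrsim1$ whenever $L\ge\lambda$. For such $L$ the
inequality \eqref{young} holds, and Steps 2 and 3 are unchanged. Therefore
$L\le\max\{\lambda,C\e^{-p(p-1)}\}$, which is the same conclusion for $0<\e\le1$.

\end{document}
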